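\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[The number of sets in the Feichtinger Conjecture]{An ordered partition theorem for frames and the number of sets in the Feichtinger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


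\subjclass{42C15, 46C05, 46L05}

\keywords{Bessel sequence, Feichtinger Conjecture, frame sequence, Kadison--Singer Problem, $\omega$-independence, paving, Riesz sequence, stable polynomial}

\begin{abstract}
We study how many Riesz sequences are needed to cover a unit norm Bessel sequence with bound $B$. Counting dimensions shows that at least $B$ are needed, and the best previous upper bound was about $2B$. We prove three results.
1. $B+\log B+O(1)$ Riesz sequences suffice.
2. The condition $B<r$ does not guarantee a partition into $r$ Riesz sequences, or even into $r$ frame sequences, for any $r\ge2$. In particular, Weaver's $KS_2$ fails for $2\le\eta<9/4$.
3. A Bessel sequence which is a union of $k$ linearly independent sets is a union of $k+1$ sets which are $\omega$-independent for $\ell_2$-sequences, and $k+1$ is optimal for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

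The Kadison--Singer Problem was solved by Marcus, Spielman, and Srivastava \cite{MSS}. Their theorem also settled the equivalent {\em Feichtinger Conjecture} \cite{CCLV,CT}: every unit norm Bessel sequence splits into finitely many Riesz sequences. Some years earlier, Casazza, Kutyniok, Speegle, and Tremain \cite{CKST} had shown that it would be enough to split into frame sequences, and that a splitting into $\omega$-independent sets always exists. The present paper is about the number of sets in such splittings.

\smallskip

We first fix the terminology. Hilbert spaces are complex and separable, and index sets are countable. A family $\{f_i\}_{i\in I}$ in $\cH$ is a {\em Bessel sequence with bound $B$} if
\[
\sum_{i\in I}|\ip{g}{f_i}|^2\le B\norm{g}^2\qquad\text{for all }g\in\cH,
\]
and it is {\em unit norm} if $\norm{f_i}=1$ for all $i$. A Bessel sequence is a {\em frame sequence} if the sum above is also at least a positive multiple of $\norm g^2$ on its closed span. It is a {\em Riesz sequence with lower bound $\lambda>0$} if
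\[
\Big\|\sum_{i\in I}a_if_i\Big\|^2\ge\lambda\sum_{i\in I}|a_i|^2\qquad\text{for all }\{a_i\}\in\ell_2(I).
\]
It is {\em $\omega$-independent for $\ell_2$-sequences} if $\sum a_if_i=0$ with $\{a_i\}\in\ell_2(I)$ forces all $a_i=0$. Linear independence always refers to finite linear combinations, and unions and partitions refer to the index set.

For $B\ge1$, let $R(B)$ be the least $r$ such that every unit norm Bessel sequence with bound $B$ is a union of $r$ Riesz sequences. Such a sequence is always a union of $\lceil B\rceil$ linearly independent sets, by the Rado--Horn Theorem (see \cite{CCLV}). Finite unit norm tight frames show that fewer will not do, so $R(B)\ge\lceil B\rceil$. At the endpoint $B=r$, partitions into $r$ Riesz sequences need not exist \cite{CEKP,CFMT}. The natural sharp form of the Feichtinger Conjecture is therefore the following.

\begin{conjecture}\label{conj}
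If $B<r$, then every unit norm Bessel sequence with bound $B$ is a union of $r$ Riesz sequences.
\end{conjecture}

Replacing a Gram matrix $G$ by $\Id-G/B$ turns this into a paving problem. For $r=2$ it becomes the conjecture, recorded by Leake and Ravichandran \cite{LR}, that projections with diagonal at most $\alpha<1/2$ have nontrivial $2$-pavings.

Bownik, Casazza, Marcus, and Speegle \cite{BCMS} proved that $R(B)=O(B)$, and that two sets suffice when $B<4/3$. The paving theorem of \cite{LR} gives $r$ sets whenever
\begin{equation}\label{LRrange}
B<\frac{r^2}{2r-1}.
\end{equation}
Thus $R(B)\le 2B+O(1)$, and to our knowledge this is the best bound so far. Recent work has gone in other directions. There are now polynomial time algorithms for Weaver's problem \cite{EJ,Kat}. Sharper bounds for its discrepancy constant have been announced by Song and Yue, as reported in \cite{Vag}. There are also new theorems which select a {\em single} large Riesz sequence \cite{BV,CL}.

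\smallskip

Our first main result removes the factor $2$ and leaves only a logarithmic additive error. Logarithms are natural.

\begin{theorem}\label{main1}
There is an absolute constant $C$ with the following property. Let $B\ge1$, put $B'=B+\log B+C$, and let $r>B'$ be an integer. Then every unit norm Bessel sequence with bound $B$ is a union of $r$ Riesz sequences with lower bound
\[
\Big(1-\sqrt{B'/r}\Big)^2.
\]
In particular, $B\le R(B)\le B+\log B+C+1$.
\end{theorem}

For comparison, the restricted invertibility theorem of Spielman and Srivastava \cite{SS} finds among $n$ such vectors {\em one} subfamily of size $\lfloor n/r\rfloor$ with lower bound $(1-\sqrt{B/r})^2$. Theorem \ref{main1} gives asymptotically the same bound for all members of a partition. Our $C$ is large, but Corollary \ref{explicit} below gives an explicit range which is strictly larger than \eqref{LRrange} for every $r\ge3$.

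So Conjecture \ref{conj} is true asymptotically. Our second main result shows that, as stated, it is false for every $r\ge2$.

\begin{theorem}\label{main2}
Let $r\ge2$ and $B>r-\frac1{2r+1}$. There is a unit norm Bessel sequence with bound $B$ which is not a union of $r$ frame sequences, and hence not a union of $r$ Riesz sequences.
\end{theorem}

For $r=2$ this applies to every $B>9/5$. It disproves the paving conjecture just mentioned, and shows that Weaver's $KS_2$ \cite{Wea} fails for $2\le\eta<9/4$ (Corollary \ref{weaver}). It was known that $KS_2$ fails for $\eta=2$ \cite{CEKP} and holds for $\eta>4$ \cite{BCMS}.

\smallskip

The second main theorem of \cite{CKST} splits a linearly independent unit norm Bessel sequence into two $\omega$-independent sets. Applied to a union of $k$ linearly independent sets, it produces $2k$ sets. Our third result gives the exact number.

\begin{theorem}\label{main3}
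A Bessel sequence which is a union of $k$ linearly independent sets is a union of $k+1$ sets which are $\omega$-independent for $\ell_2$-sequences. For no $k\ge1$ can $k+1$ be replaced by $k$.
\end{theorem}

In particular, $\lceil B\rceil+1$ such sets cover every unit norm Bessel sequence with bound $B$. We do not know whether $\lceil B\rceil+1$ Riesz sequences always suffice, or even whether $R(B)-B$ is bounded.

The main ingredient in the proof of Theorem \ref{main1} is a partition criterion which depends on an {\em ordering} of the vectors. It rests on the barrier method of \cite{MSS}, applied to the polynomial studied in \cite{LR}. Each step of that method gives up one root of a polynomial of degree $r$, and the factor $2$ arises from allowing this root to lie arbitrarily far away. We show that its position is controlled by the vectors not yet treated, and we order the vectors so that those remain evenly spread.

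\medskip

Section \ref{sec_basic} reduces the problem to finite families and collects the tools we need. Section \ref{sec_order} contains the Ordered Partition Theorem and its explicit corollary. Theorems \ref{main1}, \ref{main2}, and \ref{main3} are proved in Section \ref{sec_proofs}.

\section{Definitions and basic results}\label{sec_basic}

We write $F_i=\ip{\cdot}{f_i}f_i$ and $S_J=\sum_{i\in J}F_i$. Inequalities between operators are in the positive semidefinite order, and a scalar stands for that multiple of the identity. The best lower Riesz bound of a finite family is the least eigenvalue of its Gram matrix.

The first lemma shows that the equivalence between frame sequences and Riesz sequences in \cite{CKST} holds with the same number of sets.

\begin{lemma}\label{finite}
For $B\ge1$ and $r\in\NN$, the following are equivalent.
\begin{enumerate}
\item Every unit norm Bessel sequence with bound $B$ is a union of $r$ frame sequences.
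\item Every unit norm Bessel sequence with bound $B$ is a union of $r$ Riesz sequences.
\item There is $\lambda>0$ such that every finite unit norm family with Bessel bound $B$ is a union of $r$ Riesz sequences with lower bound $\lambda$.
\end{enumerate}
If (3) holds, then (2) holds with the same lower bound $\lambda$.
\end{lemma}

\begin{proof}
The implication (3)$\Rightarrow$(2), with the same $\lambda$, follows from the compactness of $\{1,\dots,r\}^I$. The implication (2)$\Rightarrow$(1) is clear.

Suppose (3) fails. For each $N$ choose a finite family, with Gram matrix $G_N$, which violates (3) for $\lambda=1/N$. The matrix $(1-\frac1N)G_N+\frac1N$ is positive definite, has unit diagonal, and has norm at most $B$. In every $r$-partition, one of its diagonal blocks has an eigenvalue below $2/N$. The direct sum of these matrices is the Gram matrix of a unit norm Bessel sequence with bound $B$. In every $r$-partition of this sequence, some class has a Gram matrix with positive eigenvalues tending to $0$. That class is not a frame sequence, so (1) fails.
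\end{proof}

We will use four known theorems. In the first, $\partial_i=\partial/\partial y_i$ and $Y=\operatorname{diag}(y_1,\dots,y_n)$. It is the interlacing theorem of \cite{LR}, applied to $-G$.

\begin{theorem}[\cite{LR}]\label{interlace}
Let $G$ be a Hermitian $n\times n$ matrix and $r\ge2$. The polynomial
\[
\chi(x)=\partial_1^{r-1}\cdots\partial_n^{r-1}\det(Y+G)^r\big|_{y_1=\dots=y_n=x}
\]
has only real roots. If $x_0$ is the largest, there is a partition of $\{1,\dots,n\}$ into $r$ possibly empty sets such that the corresponding principal submatrices of $G$ have all eigenvalues at least $-x_0$.
\end{theorem}

The second is the special case of the theorem of Kyng, Luh, and Song with unit vectors and symmetric signs.

\begin{theorem}[\cite{KLS}]\label{kls}
For every finite family $\{f_i\}_{i\in J}$ of unit vectors there is $J'\subset J$ with $\norm{S_{J'}-\frac12S_J}\le2\norm{S_J}^{1/2}$.
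\end{theorem}

\begin{theorem}[{\cite[Theorem 5.17]{Mec}}]\label{conc}
There is an absolute constant $c_0>0$ with the following property. Let $U_1,\dots,U_L$ be independent Haar distributed unitary matrices of sizes at least $n\ge3$. Let $\varphi$ be a real function of them which is $\kappa$-Lipschitz for the metric $(\sum_\ell\norm{U_\ell-U_\ell'}_{\HS}^2)^{1/2}$. Then
$\mathbb P(\varphi\ge\EE\varphi+t)\le\exp(-c_0nt^2/\kappa^2)$ for $t>0$.
\end{theorem}

\begin{theorem}[\cite{EF}]\label{matroid}
Suppose that matroids with rank functions $\operatorname{rk}_1,\dots,\operatorname{rk}_q$ are given on a finite set $J$, and that $|A|\le\sum_a\operatorname{rk}_a(A)$ for all $A\subset J$. Then $J$ can be partitioned into $q$ sets, the $a$-th of which is independent in the $a$-th matroid.
\end{theorem}

A real polynomial in $y_1,\dots,y_n$ is {\em real stable} if it has no zero with all $\operatorname{Im}y_i>0$. For Hermitian $G$, the polynomial $\det(Y+G)^r$ is real stable. Partial differentiation, and fixing a variable at a real value, preserve real stability unless the result is identically zero. See \cite{Wag} for these facts.

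\begin{definition}
For a vector $d=(d_1,\dots,d_n)$ of nonnegative integers, let $\cP_d$ be the set of real stable polynomials of degree at most $d_i$ in each $y_i$. We call $p\in\cP_d$ {\em positive at} $z\in\RR^n$ if $\partial^\nu p(z)>0$ for all multi-indices $0\le\nu\le d$. In this case we put $\Phi_j(p,z)=\partial_jp(z)/p(z)$. The {\em $i$-th restriction} of a polynomial at $z$ is obtained by setting $y_j=z_j$ for all $j\ne i$.
\end{definition}

If $p\in\cP_d$ is positive at $z$, then it is positive at every $z'\ge z$, by Taylor's formula. Also, $\partial^\nu p\in\cP_{d-\nu}$ is positive at $z$ for $\nu\le d$. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{pick}
Let $p\in\cP_d$ be positive at $z$, let $d_i\ge1$, and let $q$ be the $i$-th restriction of $p$ at $z$. Then $q$ has $d_i$ real roots $\rho_1\le\dots\le\rho_{d_i}<z_i$. If $j\ne i$, $d_j\ge1$, and $q_j$ is the $i$-th restriction of $\partial_jp$ at $z$, then the following hold.
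\begin{enumerate}
\item $\displaystyle\frac{q_j(x)}{q(x)}=a+\sum_{k}\frac{c_k}{x-\rho_k}$ with $a>0$ and all $c_k\ge0$.
\item The smallest root of $q_j$ is at most $\rho_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $q$ is real stable of degree $d_i$, and its Taylor coefficients at $z_i$ are positive. This gives the first assertion.

Fix $x$ with $\operatorname{Im}x>0$. Consider $p$ as a polynomial in $y_j$, with $y_i=x$ and the remaining variables fixed at $z$. It does not vanish at $z_j$, since $q(x)\ne0$. By Hurwitz's theorem it has no zero in the open upper half-plane. Its logarithmic derivative at the real point $z_j$ therefore has nonpositive imaginary part, that is, $\operatorname{Im}(q_j(x)/q(x))\le0$. Hence the real rational function $q_j/q$ has only simple poles, with positive residues. Its limit at infinity is $a=\partial_j\partial_i^{d_i}p(z)/\partial_i^{d_i}p(z)>0$. This proves (1).

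If $q_j(\rho_1)=0$, then (2) is clear. Otherwise $\rho_1$ is a pole, and $q_j/q$ runs from $a$ to $-\infty$ on $(-\infty,\rho_1)$. So $q_j$ has a zero there.
\end{proof}

\section{The Ordered Partition Theorem}\label{sec_order}

We begin with one step of the barrier method. Estimates of this kind, which use the degree of the polynomial, appear in \cite{BCMS,Bra,LR}. We need a version which keeps track of the individual roots.

\begin{lemma}\label{step}
Let $p\in\cP_d$ be positive at $z$, with all $d_j\ge1$ and $d_i=r\ge2$. Let $t_1\ge\dots\ge t_r>0$ be the distances from $z_i$ to the roots of the $i$-th restriction of $p$ at $z$. Suppose that
\[
0\le\delta\le\frac{t_2+\dots+t_r}{r}.
\]
Then $\tilde p=\partial_i^{r-1}p$ is positive at $\tilde z=z-\delta e_i$, and $\Phi_j(\tilde p,\tilde z)\le\Phi_j(p,z)$ for all $j\ne i$.
\end{lemma}

\begin{proof}
Let $\bar t$ be the mean of the $t_k$. The hypothesis says that $r(\bar t-\delta)\ge t_1$. Let $q$ be the $i$-th restriction of $p$, and let $A$ be its leading coefficient. The $i$-th restriction of $\tilde p$ is
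\[
q^{(r-1)}(x)=A\,r!\,(x-z_i+\bar t\,).
\]
Its root lies to the left of $z_i-\delta$. For $\nu\le d$ with $\nu_i=0$, the $i$-th restriction of $\partial^\nu\tilde p$ is affine with positive slope. By repeated use of Lemma \ref{pick}(2), its root also lies to the left of $z_i-\delta$. Hence $\tilde p$ is positive at $\tilde z$.

Now let $j\ne i$. By Lemma \ref{pick}(1),
\[
q_j(x)=a\,q(x)+\sum_kc_k\frac{q(x)}{x-z_i+t_k}.
\]
Each quotient on the right is a polynomial of degree $r-1$ with leading coefficient $A$. Differentiating $r-1$ times and evaluating at $x=z_i-\delta$, we obtain
\[
\Phi_j(\tilde p,\tilde z)=a+\sum_k\frac{c_k}{r(\bar t-\delta)}\le a+\sum_k\frac{c_k}{t_k}=\Phi_j(p,z).\qedhere
\]
\end{proof}

The following criterion compares two quantities attached to $f_i$. One involves all the other vectors, and the other involves only the predecessors of $f_i$.

\begin{theorem}[Ordered Partition Theorem]\label{ordered}
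Let $f_1,\dots,f_n\in\cH$, let $r\ge2$, and let $\lambda,s_1,\dots,s_n>0$. Put
\[
b_i=\Big\langle\Big(\Id+\sum_{j\ne i}\frac{F_j}{s_j}\Big)^{-1}f_i,f_i\Big\rangle,
\qquad
b_i^-=\Big\langle\Big(\Id+\sum_{j<i}\frac{F_j}{s_j}\Big)^{-1}f_i,f_i\Big\rangle.
\]
Suppose that for every $i$,
\begin{equation}\label{crit}
\frac r{s_i+b_i}-\frac1{s_i+b_i^-}\le\frac{(r-1)^2}{r(s_i+\lambda)}.
\end{equation}
Then $\{f_i\}_{i=1}^n$ is a union of $r$ Riesz sequences with lower bound $\lambda$. Condition \eqref{crit} holds whenever
\begin{equation}\label{simple}
rb_i\ge b_i^-+s_i+r\lambda.
\end{equation}
\end{theorem}

\begin{proof}
Let $G$ be the Gram matrix. We use a subscript $J$ for the principal submatrix indexed by $J$. If $i\notin J$ and $y_j=s_j$ for $j\in J$, then taking a Schur complement gives
\begin{equation}\label{schur}
\det(Y+G)_{J\cup\{i\}}=\det(Y+G)_J\cdot\Big(y_i+\Big\langle\Big(\Id+\sum_{j\in J}\frac{F_j}{s_j}\Big)^{-1}f_i,f_i\Big\rangle\Big).
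\end{equation}
Define
\[
p_n=\det(Y+G)^r,\qquad p_{i-1}=\partial_i^{r-1}p_i,\qquad z^{(i)}=(s_1,\dots,s_i,-\lambda,\dots,-\lambda).
\]
Then $p_i$ has degree $r$ in each of $y_1,\dots,y_i$ and degree $1$ in each remaining variable. We prove by downward induction on $i$ that
\begin{equation}\label{claim}
p_i\text{ is positive at }z^{(i)},\qquad\Phi_j(p_i,z^{(i)})\le\frac r{s_j+b_j}\quad\text{for }j\le i.
\end{equation}

The Taylor coefficients of $\det(Y+G)$ at $z^{(n)}$ are the principal minors of a positive definite matrix. So $p_n$ is positive at $z^{(n)}$. By \eqref{schur}, the inequalities in \eqref{claim} are equalities for $i=n$.

Assume \eqref{claim} for some $i\ge1$. Let $t_1\ge\dots\ge t_r$ be the distances from $s_i$ to the roots of the $i$-th restriction of $p_i$ at $z^{(i)}$. The key point is an upper bound for $t_1$. Since $\det(Y+G)$ is affine in each variable,
\[
\partial_{i+1}\cdots\partial_np_i=(r!)^{n-i}\big(\det(Y+G)_{\{1,\dots,i\}}\big)^r.
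\]
By \eqref{schur}, the only root of the $i$-th restriction of this polynomial is $-b_i^-$. By Lemma \ref{pick}(2), none of the differentiations $\partial_{i+1},\dots,\partial_n$ increases the smallest root. Therefore $-b_i^-\le s_i-t_1$, that is,
\[
t_1\le s_i+b_i^-.
\]
Since $\sum_k1/t_k=\Phi_i(p_i,z^{(i)})$, it follows from \eqref{claim} and \eqref{crit} that
\[
\sum_{k=2}^r\frac1{t_k}\le\frac r{s_i+b_i}-\frac1{s_i+b_i^-}\le\frac{(r-1)^2}{r(s_i+\lambda)}.
\]
By the Cauchy--Schwarz inequality, $t_2+\dots+t_r\ge r(s_i+\lambda)$. Lemma \ref{step}, with $\delta=s_i+\lambda$, now gives \eqref{claim} for $i-1$.

Thus $p_0$ is positive at $(-\lambda,\dots,-\lambda)$. Hence $\chi(x)=p_0(x,\dots,x)$ has no root in $[-\lambda,\infty)$, and Theorem \ref{interlace} provides the partition.

Finally, put $T=s_i+b_i^-$ and $W=r(s_i+\lambda)$. Condition \eqref{simple} says that $r(s_i+b_i)\ge T+W$. By the Cauchy--Schwarz inequality again,
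\[
\frac r{s_i+b_i}\le\frac{r^2}{T+W}\le\frac1T+\frac{(r-1)^2}W,
\]
which is \eqref{crit}.
\end{proof}

Even with an arbitrary ordering, the theorem improves on \eqref{LRrange}.

\begin{corollary}\label{explicit}
If $r\ge3$ and
\[
B<1+r\,\frac{\sqrt r-1}{\sqrt r+1},
\]
then $R(B)\le r$. In particular, $R(B)\le B+2\sqrt B+O(1)$.
\end{corollary}

\begin{proof}
Consider a finite unit norm family with Bessel bound $B$, and take all $s_j$ equal to $s>0$. Then $b_i^-\le1$, and the Sherman--Morrison formula gives
\[
\frac s{s+b_i}=1-\Big\langle\Big(s+\sum_jF_j\Big)^{-1}f_i,f_i\Big\rangle\le1-\frac1{s+B}.
\]
Multiplying \eqref{crit} by $s$, we see that it holds for some $\lambda=\lambda(r,B,s)>0$ as soon as
\begin{equation}\label{range}
\frac r{s+B}>1-\frac1r+\frac1{s+1}.
\end{equation}
Take $s=\frac r{\sqrt r+1}-1$, which is positive for $r\ge3$. Then \eqref{range} is exactly the hypothesis. Now apply Lemma \ref{finite}.
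\end{proof}

\begin{remark}
Letting $s\to0$ in \eqref{range} recovers \eqref{LRrange}, including $B<4/3$ for $r=2$. The bound on $B$ in \eqref{range} is a strictly concave function of $s$, and for $r\ge3$ it is largest at the positive value chosen above. So the improvement is strict for all $r\ge3$.
\end{remark}

To do better we need an ordering in which every initial segment carries nearly its proportional share of the frame operator. We obtain it by repeated halving, a device used in \cite{NOU,Bow}.

\begin{lemma}\label{order}
Let $\{f_i\}_{i\in I}$ be a finite unit norm family with Bessel bound $B$, and let $M\ge B$ be a power of $2$. There is a partition of $I$ into possibly empty sets $J_1,\dots,J_M$ such that
\[
\Big\|S_{J_1\cup\dots\cup J_k}-\frac kMS_I\Big\|\le240\sqrt k\qquad(1\le k\le M).
\]
\end{lemma}

\begin{proof}
We assign a set $J\subset I$ to each dyadic subinterval of $\{1,\dots,M\}$, so that for an interval of length $L$,
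\begin{equation}\label{dyadic}
\Big\|S_J-\frac LMS_I\Big\|\le70\sqrt L.
\end{equation}
The whole interval receives $I$. Suppose that an interval of length $L\ge2$ has received $J$. Then $\norm{S_J}\le L+70\sqrt L\le50.5L$. Split $J$ by Theorem \ref{kls}, and assign the two parts to the two halves of the interval. For each part the error is at most
\[
35\sqrt L+2\sqrt{50.5L}\le70\sqrt{L/2},
\]
so \eqref{dyadic} persists. Let $J_k$ be the set assigned to $\{k\}$. The interval $\{1,\dots,k\}$ is a disjoint union of dyadic intervals of distinct lengths, each at most $k$. So the total error is at most $70\sqrt k/(1-2^{-1/2})\le240\sqrt k$.
\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2}, and \ref{main3}}\label{sec_proofs}

For Theorem \ref{main1}, we give slightly larger weights $1/s_i$ to the vectors with few predecessors. For a vector in $J_k$, a relative increase of about $1/k$ makes up for the term $b_i^-$ in \eqref{simple}.

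\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
By Lemma \ref{finite} we may assume that the family is finite, and we take $\cH$ to be its span. Let $M$ be the least power of $2$ with $M\ge B$, and put $\beta=B/M\in(\frac12,1]$ and $c=240$. Take $J_1,\dots,J_M$ from Lemma \ref{order}, and number the vectors so that $J_1$ comes first, then $J_2$, and so on. Write
\[
T_k=S_{J_1\cup\dots\cup J_k},\qquad T_0=0,\qquad Z=B-S_I\ge0.
\]
Since $Z\ge\frac kMZ$, we have
\begin{equation}\label{twosided}
T_k\le\beta k+c\sqrt k,\qquad Z+T_k\ge\beta k-c\sqrt k\qquad(0\le k\le M).
\end{equation}
Define
\[
\epsilon_k=\frac1{\beta k}+\frac{8c}{k^{3/2}},\qquad u_0=8c^2+2,\qquad E=\log B+16c^2+30c+2.
\]

We need two estimates. The first is
\begin{equation}\label{est1}
u_0+Z+T_{k-1}\ge1+\frac1{\epsilon_k}\qquad(1\le k\le M).
\end{equation}
To see this, write $1/\epsilon_k=\beta k/(1+x)$ with $x=8c\beta/\sqrt k$. If $\sqrt k\ge8c$, then $x\le1$, and so
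\[
1/\epsilon_k\le\beta k(1-x/2)=\beta k-4c\beta^2\sqrt k\le\beta k-c\sqrt k.
\]
If $\sqrt k<8c$, then $1/\epsilon_k\le\beta k\le\beta k-c\sqrt k+8c^2$. In both cases \eqref{est1} follows from \eqref{twosided}.

The second estimate is
\begin{equation}\label{est2}
\sum_{k=1}^M\epsilon_kS_{J_k}\le E.
\end{equation}
The numbers $\epsilon_k$ decrease. Put $\epsilon_{M+1}=0$. Summing by parts, using \eqref{twosided}, and summing by parts again, we get
\begin{align*}
\sum_{k=1}^M\epsilon_kS_{J_k}&=\sum_{k=1}^M(\epsilon_k-\epsilon_{k+1})T_k\le\sum_{k=1}^M\epsilon_k\Big(\beta+\frac c{\sqrt k}\Big)\\
&\le\sum_{k=1}^M\Big(\frac1k+\frac{10c}{k^{3/2}}+\frac{8c^2}{k^2}\Big)\le1+\log(2B)+30c+16c^2\le E.
\end{align*}

Now fix $u\ge u_0$. For $i\in J_k$, put $m_i=1+\epsilon_k$ and $s_i=u/m_i$. We apply Theorem \ref{ordered} to the vectors
\[
g_i=(\Id+Z/u)^{-1/2}f_i.
\]
These are the images of the $f_i$ under a contraction, so a lower Riesz bound for a subfamily of $\{g_i\}$ is also one for the same subfamily of $\{f_i\}$. For the family $\{g_i\}$ and $i\in J_k$, estimates \eqref{est2} and \eqref{est1} give
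\begin{align*}
b_i&=u\Big\langle\Big(u+Z+\sum_{j\ne i}m_jF_j\Big)^{-1}f_i,f_i\Big\rangle\ge\frac u{u+B+E},\\
b_i^-&=u\Big\langle\Big(u+Z+\sum_{j<i}m_jF_j\Big)^{-1}f_i,f_i\Big\rangle\le\frac{u\epsilon_k}{1+\epsilon_k}=u-s_i.
\end{align*}
Hence \eqref{simple} holds with
\[
\lambda=u\Big(\frac1{u+B+E}-\frac1r\Big),
\]
provided this number is positive.

Let $C=24c^2+30c+4$, so that $B'=B+E+u_0$. Take $u=u_0+v$, where $v=\sqrt{rB'}-B'>0$. Then $u+B+E=\sqrt{rB'}<r$, and
\[
\lambda\ge v\Big(\frac1{\sqrt{rB'}}-\frac1r\Big)=\Big(1-\sqrt{B'/r}\Big)^2.\qedhere
\]
\end{proof}

\begin{remark}
The proof gives $C<1.4\cdot10^6$, and we have not tried to optimize this. The logarithm is the harmonic sum in \eqref{est2}. We have no example showing that it is necessary.
\end{remark}

The example for Theorem \ref{main2} is built from groups of $2r-1$ vectors lying in a plane. In a partition into $r$ linearly independent sets, all classes but one must span that plane. We arrange the groups in levels, and we mix each level by a random unitary so that only the {\em proportion} of planes which a class fails to span matters. For some class the geometric mean of these proportions is at most $1/r$, and this makes its lower Riesz bound decay exponentially in the number of levels.

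\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
We show that condition (3) of Lemma \ref{finite} fails. Put $m=2r-1$ and $\zeta=e^{2\pi\sqrt{-1}/m}$. The hypothesis on $B$ is equivalent to $m/B<1+r/(r+1)$. We can therefore choose $\theta>0$ with $\theta^2<r$, and $K\in\NN$, such that $\gamma=\theta^2/(1+\theta^2)$ satisfies
\begin{equation}\label{gamma}
1+\gamma-\frac1K\ge\max\Big\{1,\frac mB\Big\}.
\end{equation}
Put $\theta_0=\sqrt{2r+1}$, and $\theta_\ell=\theta$ for $\ell\ge1$. Let $\gamma_\ell=\theta_\ell^2/(1+\theta_\ell^2)$. Note that $2\gamma_0=1+r/(r+1)\ge1+\gamma$.

\smallskip

{\em Step 1: the vectors.} Fix $L\in\NN$, and let $n$ be large. For $0\le\ell\le L+1$, let $V_\ell=\CC^{n_\ell}$ with $n_\ell=2nK^\ell$. We write $e_x$ for the standard basis vectors of each $V_\ell$. Let $A_\ell:V_\ell\to V_{\ell+1}$ be the isometry
\[
A_\ell e_x=K^{-1/2}\big(e_{K(x-1)+1}+\dots+e_{Kx}\big).
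\]
Put $Q_\ell=A_\ell U_\ell$, where the unitaries $U_\ell$ on $V_\ell$ will be chosen in Step 2. In $\cH=V_1\oplus\dots\oplus V_{L+1}$ define, for $0\le j<m$,
\begin{align*}
h_{0,x,j}&=\theta_0Q_0(e_{2x-1}+\zeta^je_{2x})&&(1\le x\le n),\\
h_{\ell,x,j}&=e_x+\theta\zeta^jQ_\ell e_x\in V_\ell\oplus V_{\ell+1}&&(1\le\ell\le L,\ 1\le x\le n_\ell).
\end{align*}
The $m$ vectors with given $\ell$ and $x$ form a {\em group} of {\em level} $\ell$. Each group spans a plane, and any two of its vectors span the same plane.

Since $\sum_j\zeta^j=0$, the frame operator of the whole family is at most $mD$, where
\[
D=\bigoplus_{\ell=0}^{L}\big(\Id_{V_{\ell+1}}+\theta_\ell^2Q_\ell Q_\ell^*\big),
\qquad
D^{-1}=\bigoplus_{\ell=0}^{L}\big(\Id_{V_{\ell+1}}-\gamma_\ell Q_\ell Q_\ell^*\big).
\]
We have $\norm{Q_\ell^*e_x}^2=1/K$ for every basis vector $e_x$ of $V_{\ell+1}$, whatever $U_\ell$ is. Hence
\[
\|D^{-1/2}h_{0,x,j}\|^2=2\gamma_0,\qquad
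\|D^{-1/2}h_{\ell,x,j}\|^2=1-\frac{\gamma_{\ell-1}}K+\gamma\quad(\ell\ge1).
\]
By \eqref{gamma}, all these numbers are at least $\max\{1,m/B\}$. It follows that the vectors
\[
f_{\ell,x,j}=D^{-1/2}h_{\ell,x,j}\big/\|D^{-1/2}h_{\ell,x,j}\|
\]
form a unit norm family with Bessel bound $B$. Moreover, $D^{-1/2}$ is a contraction and we have divided by numbers which are at least $1$. So the distance from one of the $f$'s to the span of some others is at most the corresponding distance for the $h$'s.

\smallskip

{\em Step 2: the unitaries.} A {\em pattern} is a tuple $\pi=(W,\Lambda_1,\dots,\Lambda_L)$ of the following kind. The map $W:\CC^n\to V_0$ is an isometry of the form $We_x=(e_{2x-1}+\zeta^{j_x}e_{2x})/\sqrt2$. Each $\Lambda_\ell$ is a diagonal matrix on $V_\ell$ with entries in $\{0,1,\zeta,\dots,\zeta^{m-1}\}$. Let $\sigma_\ell$ be the proportion of nonzero diagonal entries of $\Lambda_\ell$, and put
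\[
X_\pi=\Lambda_LQ_{L-1}\Lambda_{L-1}\cdots\Lambda_2Q_1\Lambda_1Q_0W.
\]
There are at most $e^{C_1n}$ patterns, where $C_1$ depends only on $r$, $K$, and $L$.

Let $U_L=\Id$, and let $U_0,\dots,U_{L-1}$ be independent and Haar distributed. For any fixed linear map $X:\CC^n\to V_{\ell-1}$,
\[
\EE\norm{\Lambda_\ell A_{\ell-1}U_{\ell-1}X}_{\HS}^2
=\frac{\operatorname{tr}(A_{\ell-1}^*\Lambda_\ell^*\Lambda_\ell A_{\ell-1})}{n_{\ell-1}}\norm X_{\HS}^2
=\sigma_\ell\norm X_{\HS}^2.
\]
Thus $\EE\norm{X_\pi}_{\HS}^2=n\,\sigma_1\cdots\sigma_L$. All factors of $X_\pi$ are contractions, so $\norm{X_\pi}_{\HS}$ is a $\sqrt L$-Lipschitz function of $(U_0,\dots,U_{L-1})$. By Theorem \ref{conc}, the inequality
\begin{equation}\label{pattern}
\norm{X_\pi}_{\HS}\le\sqrt n\Big(\sqrt{\sigma_1\cdots\sigma_L}+r^{-L/2}\Big)
\end{equation}
fails with probability at most $\exp(-c_0n^2r^{-L}/L)$. For large $n$ this is less than $e^{-C_1n}$. We may therefore fix unitaries for which \eqref{pattern} holds for all patterns.

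\smallskip

{\em Step 3: the partitions.} Consider any partition of the family into $r$ classes. If a class contains three vectors of one group, then it is linearly dependent. So assume that this does not happen. Each group has $2r-1$ vectors, so exactly one class contains one vector of the group, and every other class contains two.

Each class $a$ determines a pattern as follows. For every group $x$ of level $0$, choose $j_x$ such that $h_{0,x,j_x}$ is in the class. For $\ell\ge1$, let the $x$-th entry of $\Lambda_\ell$ be $\zeta^j$ if $h_{\ell,x,j}$ is the only vector of its group in the class, and let it be $0$ otherwise. The resulting proportions satisfy $\sum_a\sigma_{a,\ell}=1$ for each $\ell$. By the inequality of arithmetic and geometric means, $\prod_a\prod_\ell\sigma_{a,\ell}\le r^{-rL}$. So some class satisfies $\prod_\ell\sigma_{a,\ell}\le r^{-L}$. Fix this class and its pattern $\pi$. By \eqref{pattern}, there is an $x_*$ with
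\[
\norm{X_\pi e_{x_*}}\le2r^{-L/2}.
\]

Let $\mathcal N$ be the span of the $h$'s in this class which have level at least $1$. Then
\begin{equation}\label{push}
v+\theta Q_\ell\Lambda_\ell v\in\mathcal N\qquad(v\in V_\ell,\ 1\le\ell\le L).
\end{equation}
It suffices to check this for $v=e_x$. If the class has one vector of the group, the left side is that vector. If it has two, the left side is $e_x$, which lies in their span. Applying \eqref{push} for $\ell=1,\dots,L$ in turn, we find that
\[
h_{0,x_*,j_{x_*}}=\sqrt2\,\theta_0\,Q_0We_{x_*}\equiv\sqrt2\,\theta_0(-\theta)^LQ_LX_\pi e_{x_*}\pmod{\mathcal N}.
\]
Hence the squared distance from $f_{0,x_*,j_{x_*}}$ to the span of the other members of its class is at most $8\theta_0^2(\theta^2/r)^L$. The lower Riesz bound of the class cannot exceed this number. Since $\theta^2<r$ and $L$ is arbitrary, condition (3) of Lemma \ref{finite} fails.
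\end{proof}

Weaver's statement $KS_2$ with parameter $\eta$ asserts that there is $\vartheta>0$ with the following property. Whenever finitely many vectors $v_i\in\CC^d$ satisfy $\norm{v_i}\le1$ and $\sum v_iv_i^*=\eta\,\Id$, they can be split into two sets with Bessel bound $\eta-\vartheta$.

\begin{corollary}\label{weaver}
Let $4/9<\alpha<1$ and $\delta>0$. There is a finite orthogonal projection matrix with diagonal entries at most $\alpha$ such that every $2$-paving has a block of norm greater than $1-\delta$. Consequently, $KS_2$ fails for $2\le\eta<9/4$.
\end{corollary}

\begin{proof}
Put $B=1/(1-\alpha)>9/5$. By the preceding proof, there is a finite Gram matrix $G\le B$ with unit diagonal such that every $2$-partition has a block with an eigenvalue below $\delta$. Then $\Id-G/B$ is the Gram matrix of vectors of squared norm $\alpha$ with Bessel bound $1$. In every $2$-partition of these vectors, one class has optimal Bessel bound greater than $1-\delta$. Add finitely many vectors of squared norm at most $\alpha$ to make the frame operator equal to the identity. The Gram matrix of the enlarged family is the required projection. For the last assertion, take $\alpha=1/\eta$ and multiply the vectors by $\sqrt\eta$.
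\end{proof}

It remains to prove Theorem \ref{main3}. We use the blocking argument of \cite{CKST}, in which a set becomes $\omega$-independent because it skips infinitely many long blocks. The new point is that only one of the $k+1$ sets has to skip each block.

\begin{proof}[{\bf Proof of Theorem \ref{main3}}]
We may assume that $I=\NN$. If $B$ is a Bessel bound and $P$ is an orthogonal projection of finite rank, then $\sum_i\norm{Pf_i}^2\le B\operatorname{rank}P<\infty$.

Put $n_0=0$ and $n_1=1$. Given $n_t$ with $t\ge1$, let $P_t$ be the orthogonal projection onto the span of $f_1,\dots,f_{n_t}$. Let $\delta_t>0$ be a common lower Riesz bound for all linearly independent subfamilies of these vectors. Choose $n_{t+1}>n_t$ such that
\begin{equation}\label{tail}
\sum_{i>n_{t+1}}\norm{P_tf_i}^2\le\delta_t.
\end{equation}
Call a label $a\in\{0,\dots,k\}$ {\em forbidden} for $i$ if $n_t<i\le n_{t+1}$ and $t\equiv a\pmod{k+1}$. Each index has exactly one forbidden label.

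For a finite set $A\subset\NN$, let $A_a$ consist of the indices in $A$ for which $a$ is not forbidden, and let $\operatorname{rk}_a(A)$ be the dimension of the span of $\{f_i\}_{i\in A_a}$. This is a matroid rank function. Since the sequence is a union of $k$ linearly independent sets, $\operatorname{rk}_a(A)\ge|A_a|/k$. Therefore
\[
\sum_{a=0}^k\operatorname{rk}_a(A)\ge\frac1k\sum_{a=0}^k|A_a|=|A|.
\]
By Theorem \ref{matroid} and compactness, there is a partition $\NN=I_0\cup\dots\cup I_k$ into linearly independent sets such that $a$ is not forbidden for any index in $I_a$.

Suppose that $\sum_{i\in I_a}c_if_i=0$ with $\{c_i\}\in\ell_2$. Let $t\ge1$ satisfy $t\equiv a\pmod{k+1}$. Then $I_a$ does not meet $(n_t,n_{t+1}]$, so applying $P_t$ gives
\[
\sum_{i\in I_a,\ i\le n_t}c_if_i=-\sum_{i\in I_a,\ i>n_{t+1}}c_iP_tf_i.
\]
By the choice of $\delta_t$, the Cauchy--Schwarz inequality, and \eqref{tail},
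\[
\delta_t\sum_{i\in I_a,\ i\le n_t}|c_i|^2\le\delta_t\sum_{i\in I_a,\ i>n_{t+1}}|c_i|^2.
\]
Cancel $\delta_t$ and let $t\to\infty$ through such values. This shows that all $c_i$ vanish.

To see that $k+1$ is optimal, let $\{e_j\}_{j\ge1}$ be orthonormal and put $g=\sum_j2^{-j/2}e_j$. The unit norm Bessel sequence $g,e_1,e_2,\dots$ is linearly independent, but it is not $\omega$-independent for $\ell_2$-sequences. Repeat each of its vectors $k$ times. The result is a union of $k$ linearly independent sets. In any partition of it into $k$ linearly independent sets, every set contains one copy of each vector, so none of them is $\omega$-independent for $\ell_2$-sequences.
\end{proof}

\end{document}
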